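\documentclass[12pt]{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Aut}{\mathop{\mathrm{Aut}}\nolimits}
\newcommand{\ord}{\mathop{\mathrm{ord}}\nolimits}
\newcommand{\defi}[1]{\emph{#1}}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

{\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
}
{\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\newtheorem{example}[theorem]{Example}
}

\begin{document}

\title{Integral points on non-singular fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $P(x,y)$ be a polynomial over $\Qq$ with an irreducible generic fiber that carries infinitely many integral points. Bodin proved that an algebraic automorphism turns $P$ into $x$ or into $\alpha(x^2-dy^2)+\beta$. We deduce this from Siegel's theorem and three elementary inequalities. The proof uses neither the Abhyankar--Moh--Suzuki theorem nor Neumann's classification, and it applies to every non-critical value of $P$.
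\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Consider a non-constant polynomial $P\in\Qq[x,y]$, a number $k\in\Qq$ and the fiber $\CC=(P(x,y)=k)\subset\Cc^2$. The basic fact about its integral points comes from \cite{Si}:

\begin{theorem*}[Siegel's theorem]
An irreducible curve $\CC$ for which $\CC\cap\Zz^2$ is infinite has geometric genus zero.
\end{theorem*}

The map $P:\Cc^2\to\Cc$ is a locally trivial fibration over the complement of a finite set $\BB$, and the values $k\notin\BB$ are called \defi{generic}. For these values Bodin \cite[Theorem 1]{Bo} determined the polynomial $P$ itself, up to the group $\Aut\Qq^2$ of polynomial automorphisms defined over $\Qq$. Our purpose is to give a short proof of his theorem, under a weaker hypothesis on $k$.

\begin{theorem}
\label{th:main}
Let $P\in\Qq[x,y]$. Let $k\in\Qq$ be a generic value or, more generally, a non-critical value of $P$. Assume that $\CC=(P(x,y)=k)$ is irreducible and that $\CC\cap\Zz^2$ is infinite. Then for some $\Phi\in\Aut\Qq^2$
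$$P\circ\Phi(x,y)=x\quad\text{ or }\quad P\circ\Phi(x,y)=\alpha(x^2-dy^2)+\beta,$$
with $\alpha\in\Qq^*$, $\beta\in\Qq$ and $d$ a positive integer that is not a square.
\end{theorem}

The only earlier proof we know is that of \cite{Bo}. There, the theorems of Siegel and Maillet \cite{Ma} show that $\CC$ is homeomorphic to $\Cc$ or to $\Cc^*$. The first case is settled by the Abhyankar--Moh--Suzuki theorem \cite{AM2,Su}. The second rests on Neumann's classification \cite{Ne} of the polynomials with generic fiber $\Cc^*$, which comes from the theory of links at infinity. It is followed by a descent from $\Cc$ to $\Qq$ in four sub-cases.

Of these tools we keep only Siegel's theorem, in the form stated above. To it we add the Riemann--Roch theorem, Puiseux series and Cauchy's formula. All changes of coordinates are made over $\Qq$, so there is no descent, and we never need to count the places at infinity.

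The argument goes as follows. If $P$ cannot be turned into $x$, we take coordinates that grow as slowly as possible along $\CC$. For large $x$ the equation $P(x,y)=k$ has $n$ roots $y$. The distances from any one of them to the others have orders of magnitude $x^{\delta_1},\ldots,x^{\delta_{n-1}}$, and we show that:
\begin{itemize}
\item at least $n/2$ of the $\delta_j$ are $\ge1$, by the choice of coordinates;
\item the sum of the $\delta_j$ is $\le1$, because the genus is zero;
\item every $\delta_j$ is $>-1$, by the previous bound and Cauchy's formula.
\end{itemize}
This forces $n=2$ and $\delta_1=1$, which describes a conic.

\bigskip

Several of the ideas are old. Lemma \ref{lem:runge} is Runge's argument \cite{Ru}. Lowering pole orders by triangular automorphisms is standard and is also done in \cite{Bo}. For a curve with one place at infinity, Lemma \ref{lem:cauchy} is a form of the Abhyankar--Moh inequality, and the idea of deriving it from an approximate root is due to Abhyankar and Moh \cite{AM1,AM2}. The growth of that root is usually computed through the characteristic sequence and the semigroup of a branch, see \cite{GP,Po}. We bound it instead by one contour integral, as is done for Faber polynomials, and this works equally well for several conjugate places. We have not seen the integral used for this purpose. The same proof gives back the Abhyankar--Moh--Suzuki theorem and its analogue for the real circle, which Freudenburg \cite{Fr} deduced from the classification of the embeddings of $\Cc^*$ in $\Cc^2$; see the final remark.

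%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Places at infinity}

From now on $P$, $k$ and $\CC$ are as in Theorem \ref{th:main}, and $f=P-k$.

\subsection{Generic values}

It is classical that $\BB$ contains the critical values of $P$ (see for instance \cite{HL}), and we use nothing else about $\BB$. So under either hypothesis on $k$, the partial derivatives $f_x$ and $f_y$ have no common zero on $\CC$. In particular $f$ has no multiple factor. Hence $f$ is irreducible in $\Cc[x,y]$ and divides every polynomial that vanishes on $\CC$.

Let $X\supset\CC$ be the non-singular projective model of $\CC$. It is defined over $\Qq$, and it has genus zero by Siegel's theorem. The finitely many points of $X\setminus\CC$ are the \defi{places at infinity}. They are permuted by $\mathrm{Gal}(\overline\Qq/\Qq)$.

\subsection{Runge's argument}

\begin{lemma}
\label{lem:runge}
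For $h\in\Qq[x,y]$, the number $\nu(h)=-\ord_p(h|_\CC)$ is the same for all places at infinity $p$. It is positive if $h$ is not constant on $\CC$.
\end{lemma}

Here $\nu(h)=-\infty$ if $h$ vanishes on $\CC$.

\begin{proof}
As $X$ is compact and $\Zz^2$ is closed and discrete in $\Cc^2$, some sequence of distinct integral points of $\CC$ converges to a place at infinity $p$. Suppose that a Galois orbit $S\subset X\setminus\CC$ does not contain $p$. The Riemann--Roch theorem, applied over $\Qq$ to a large multiple of $S$, gives a non-constant function $u\in\Qq(X)$ with all its poles in $S$. Being regular on the non-singular affine curve $\CC$, this function is the restriction of an element of $\Qq[x,y]$. After scaling we may take that element in $\Zz[x,y]$. The values of $u$ along our sequence are then integers, and they converge to $u(p)\in\Cc$. So $u$ takes the value $u(p)$ infinitely often, which is impossible.

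The places at infinity therefore form a single orbit, and the first assertion follows. The second holds because a non-constant function on $X$ has a pole.
\end{proof}

\subsection{Choice of coordinates}
\label{sec:coord}

A \defi{coordinate system} is a pair of polynomials $(u,v)$ such that $\Qq[u,v]=\Qq[x,y]$. Writing $P$ in terms of $u$ and $v$ amounts to replacing it by $P\circ\Phi$, where $\Phi^{-1}=(u,v)$. This changes neither $X$ nor $\nu$, and $k$ remains a non-critical value.

Suppose that one member of some coordinate system, say $u$, is equal to a constant $c$ on $\CC$. Then $f$ divides $u-c$, so that $P=au+b$ with $a\in\Qq^*$, $b\in\Qq$. Hence $(P,v)$ is a coordinate system, which is the first conclusion of Theorem \ref{th:main}.

\emph{For the rest of the proof we assume that no member of a coordinate system is constant on $\CC$.} Then $\nu(u)$ and $\nu(v)$ are always positive integers. We choose a system for which their sum is minimal and call it $(x,y)$, in the order that gives
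$$\rho=\frac{\nu(y)}{\nu(x)}\ge1.$$
Since $x$ has a pole at every place at infinity, the map $x:\CC\to\Cc$ is finite, and $y|_\CC$ is integral over $\Cc[x]$. As $f$ is irreducible, its leading coefficient with respect to $y$ is thus a constant $\alpha\in\Qq^*$. We replace $f$ by $f/\alpha$ and get
$$f=y^n+a_1(x)y^{n-1}+\cdots+a_n(x),\qquad a_j\in\Qq[x],\quad n\ge1.$$

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Distances between the roots}

\subsection{Puiseux's theorem}

By Puiseux's theorem
$$f=(y-y_1(x))\cdots(y-y_n(x)),$$
where the $y_i$ are distinct series in decreasing fractional powers of $x$, convergent for large $x$. We regard them as functions of a real variable $x\to+\infty$. The \defi{degree} of such a series $\varphi\neq0$ is its leading exponent, so that $|\varphi(x)|\sim c\,x^{\deg\varphi}$ for some $c>0$. We set $\deg0=-\infty$.

The point $(x,y_i(x))$ tends to a place at infinity, so Lemma \ref{lem:runge} gives
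\begin{equation}
\label{eq:deg}
\deg h(x,y_i)=\frac{\nu(h)}{\nu(x)}\qquad\text{for all } h\in\Qq[x,y] \text{ and all } i.
\end{equation}
In particular every $y_i$ has degree $\rho$. Next, Taylor's formula reads
$$\prod_{j\neq i}(T+y_i-y_j)=\sum_{j=1}^{n}\frac1{j!}\,\frac{\partial^jf}{\partial y^j}(x,y_i)\,T^{j-1}.$$
By \eqref{eq:deg} the degrees of the coefficients on the right do not depend on $i$. They determine the degrees of the roots, through the Newton polygon. Hence \emph{the list of the numbers $\deg(y_i-y_j)$, $j\neq i$, is the same for all $i$, up to order}. We denote this list by $\delta_1\le\cdots\le\delta_{n-1}$ and its sum by
$$e=\delta_1+\cdots+\delta_{n-1}=\deg f_y(x,y_i).$$

\subsection{Minimality}

\begin{lemma}
\label{lem:min}
We have $n\ge2$, and at least $n/2$ of the $\delta_j$ are equal to $\rho$.
\end{lemma}

\begin{proof}
The mean of the roots is $m=-a_1/n\in\Qq[x]$, and $(x,y-m)$ is a coordinate system. By minimality $\nu(y-m)\ge\nu(y)$, that is, $\deg(y_1-m)\ge\rho$. So the roots do not all have the same coefficient of $x^\rho$, and $n\ge2$. Choose a root $y_i$ whose coefficient occurs least often. At least $n/2$ roots $y_j$ have a different one, and for them $\deg(y_i-y_j)=\rho$.
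\end{proof}

\subsection{Genus zero}

\begin{lemma}
\label{lem:genus}
We have $e\le1$.
\end{lemma}

\begin{proof}
The non-zero form $\omega=\dd x/f_y=-\dd y/f_x$ is holomorphic on $\CC$, because $f_x$ and $f_y$ have no common zero there. As $X$ has genus zero, $\omega$ must have a pole at some place at infinity $p$. The pole of $\dd x/x$ at $p$ is simple, so $f_y/x=(\dd x/x)/\omega$ is holomorphic at $p$. This means that $\nu(f_y)\le\nu(x)$, and we conclude by \eqref{eq:deg}.
\end{proof}

\subsection{Cauchy's formula}

\begin{lemma}
\label{lem:cauchy}
We have $e+\delta_1>0$.
\end{lemma}

\begin{proof}
Write $i\equiv j$ when $\deg(y_i-y_j)\le\delta_1$. This is an equivalence relation. All its classes have the same number $q\ge2$ of elements, namely one more than the number of occurrences of $\delta_1$ in our list. Put $\ell=n/q$ and number the roots so that $1,\ldots,\ell$ represent the classes.

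\textbf{An approximate root.}
The binomial series gives
\begin{equation}
\label{eq:root}
y^\ell\Big(1+\frac{a_1(x)}{y}+\cdots+\frac{a_n(x)}{y^n}\Big)^{1/q}=g(x,y)+O(1/y)
\end{equation}
for fixed $x$ and $y\to\infty$, where $g\in\Qq[x,y]$ is monic of degree $\ell$ in $y$. Since $0<\ell<n$, no polynomial $g-c$ with $c\in\Cc$ is divisible by $f$. Thus $g$ is not constant on $\CC$. By Lemma \ref{lem:runge} and \eqref{eq:deg} we have $\deg g(x,y_1)>0$.

\textbf{An integral for $g$.}
For $1\le s\le\ell$ let $D_s\subset\Cc$ be the open disc with center $y_s(x)$ and radius $R=Mx^{\delta_1}$. We choose the constant $M$ so that, for all large $x$, the disc $D_s$ contains the roots $y_j(x)$ with $j\equiv s$. The differences between the centers have degree $>\delta_1$, so the closures of the discs are disjoint for large $x$. Fix such an $x$ and set, with the principal branch of each $q$-th root,
$$F(z)=\prod_{s=1}^{\ell}\bigg((z-y_s)\prod_{j\equiv s}\Big(1-\frac{y_j-y_s}{z-y_s}\Big)^{1/q}\bigg).$$
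On $\Cc\setminus\bigcup D_s$ the fractions have modulus $<1$, so $F$ is holomorphic in a neighborhood of this set. Because each class has $q$ elements, $F(z)^q=f(x,z)$. Moreover $F(z)\sim z^\ell$ at infinity, so $F(z)=g(x,z)+O(1/z)$ by \eqref{eq:root}. We integrate $F(z)/(z-y_1)$ over a large circle and move the contour to the boundaries of the discs:
$$g(x,y_1)=\frac1{2\pi\sqrt{-1}}\sum_{s=1}^{\ell}\int_{\partial D_s}\frac{F(z)}{z-y_1}\,\dd z.$$

\textbf{The estimate.}
The circle $\partial D_s$ has length $2\pi R$. On it we have $|z-y_1|\ge R$ and
$$|F(z)|^q=|f(x,z)|\le R\prod_{j\neq s}\big(R+|y_s-y_j|\big).$$
Since $\deg(y_s-y_j)\ge\delta_1$ for all $j\neq s$, the right side is $O(x^{\delta_1+e})$ as $x\to+\infty$. Therefore $g(x,y_1)=O(x^{(\delta_1+e)/q})$, and
\[
0<q\deg g(x,y_1)\le\delta_1+e.\qedhere
\]
\end{proof}

\begin{example}
The last inequality can be an equality. For $f=(y^2-x)^2-y$ the roots are $t^2+\frac1{2t}+\cdots$ with $t^4=x$. (These coordinates are not minimal, but the estimate does not use minimality.) The list is $-\frac14,\frac12,\frac12$, so $q=2$ and $\delta_1+e=\frac12$. Here $g=y^2-x$, and $g(x,y_1)$ has degree $\frac14$.
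\end{example}

\subsection{The conic}

\begin{proof}[End of the proof of Theorem \ref{th:main}]
By Lemmas \ref{lem:genus} and \ref{lem:cauchy}, every $\delta_j$ is $>-1$. Let $r$ be the number of the $\delta_j$ that are equal to $\rho$, and let $s=n-1-r$ be the number of the others. Lemma \ref{lem:min} says that $r-s\ge1$. So
$$1\ge e\ge r\rho-s\ge r-s\ge1,$$
and the second inequality is strict if $s>0$. Hence $s=0$, $r=1$ and $\rho=1$. In other words $n=2$ and $\deg(y_1-y_2)=1$.

With $m=-a_1/2$ we now have $f=(y-m(x))^2-\Delta(x)$, where the polynomial $\Delta=\frac14(y_1-y_2)^2\in\Qq[x]$ has degree $2$. Completing the square and rescaling, we write $\Delta=dv^2+c$, with $v\in\Qq[x]$ of degree $1$, $d\in\Zz\setminus\{0\}$ and $c\in\Qq$. Put $u=y-m(x)$. Then $(u,v)$ is a coordinate system, the equation of $\CC$ is $u^2-dv^2=c$, and
$$P=\alpha f+k=\alpha(u^2-dv^2)+\beta,\qquad\beta=k-\alpha c.$$

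If $d$ were a square, $(u-\sqrt d\,v,\,u+\sqrt d\,v)$ would be a coordinate system. Both its members would have a pole at each place at infinity, whereas their product is constant on $\CC$. If $d$ were negative, $u$ and $v$ would be bounded on the real points of $\CC$. So would the original coordinates, which are polynomials in $u$ and $v$, and $\CC\cap\Zz^2$ would be finite. Thus $d$ is positive and is not a square.
\end{proof}

\begin{remark*}
From \S\ref{sec:coord} on, the integral points were used only for the sign of $d$. The rest needs only an irreducible curve $(f=0)$ of genus zero, free of critical points of $f$, that satisfies the conclusion of Lemma \ref{lem:runge}. It holds over any subfield $K$ of $\Cc$ in place of $\Qq$, with $d$ a non-square of $K$. For $K=\Cc$ and a curve isomorphic to the affine line there is a single place at infinity, and there are no non-squares. So $f$ is a coordinate, which is the Abhyankar--Moh--Suzuki theorem. For $K=\Rr$ and a curve isomorphic over $\Rr$ to the circle, the two places are complex conjugate. So the curve is $(u^2+v^2=1)$ in suitable coordinates, as was shown in \cite{Fr}.
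\end{remark*}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
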